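\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\result}[2]{\medskip\noindent\textbf{#1.} {\itshape #2}\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\sloppy

\title{Incompleteness in Bulk:\\ A Birthday Law for Elegant Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Mathematicians often cannot settle two questions and yet can prove that
the answers are related. One conjecture implies another, or one of the
two has to hold. An incompleteness theorem about single statements leaves
all such knowledge untouched. This paper asks how much of it is available
for the most familiar unprovable statements of algorithmic information
theory, those saying that a program is as short as possible.

Here is the ending first. Take a sound theory with $N$ bits of axioms, and
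a length $n$ at which there are $a$ shortest programs. Pick $m$ of them at
random. Until $m$ reaches about $\sqrt{a/2^N}$, the theory almost
certainly proves \emph{no logical relation at all} among the $m$
statements. It cannot exclude even one of the $2^m$ ways of answering yes
or no. The bound has the same form as the chance that $m$ people have
different birthdays, in a year of $a/2^{N+O(1)}$ days. For $m=1$ it is
Chaitin's theorem. The square root is exactly right for every optimal
computer, and the dependence on $N$ is right up to $O(\log n)$ bits.

We begin with what was known.

\section*{Chaitin Shows That Elegance Is Unprovable}

Chaitin calls a program \emph{elegant} if it halts and no shorter program
gives the same output. Every output has an elegant program. Nevertheless,
the main result of his lecture [1], which descends from [2], is that a
sound $N$-bit theory cannot certify any elegant program longer than
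$N+O(1)$ bits.
\[
   \mbox{$N$ bits of axioms: no proof of elegance beyond $N+O(1)$ bits}
\]
The proof is Berry's paradox. Search the theorems for a long program
certified as elegant, and run it. The search is itself a shorter program
with the same output.

That argument attacks one statement. It says nothing about a theorem such
as ``if $p$ is elegant, then so is $q$ or $r$.'' Theorems of this kind do
exist, and we shall build a great many of them.

\section*{From One Unprovable Statement to Many}

Statements are \emph{jointly independent} over a theory if every way of
affirming some and denying the rest is consistent with it. Mostowski [4]
and Kripke [5] produced infinite families with this property. Their
sentences are made by self-reference, to fit the given theory.

For statements about program size, the closest earlier result is due to
Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren [6, Theorem 13 of
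the arXiv version]. Fix $m$, and choose $m$ random $n$-bit strings $x_i$.
They prove that for large $n$ the statements ``$x_i$ has plain complexity
at least $n-g$'' are jointly independent over Peano arithmetic with
probability $1-O(2^{-g})$. Here $m$ is a constant, and the $O$ depends on
it. They also show that a specially chosen incompressibility statement can
imply all the true ones at somewhat smaller lengths. So we can hope for
\emph{most} families to be independent, but not all.

Teutsch and Zimand [7] proved that, for each fixed $m$, no algorithm can
take any $m$ strings and label at least one of them correctly as random or
nonrandom. This gives independent families of each finite size. For if a
sound theory always excluded some pattern, the opposite pattern would be
such a labeling. In another direction, Epstein [8] showed that a list of
many exact complexities must carry information about the halting problem.

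We go from a fixed number of statements to exponentially many, and we find
where independence stops.

\section*{What Is a Theory, and What Is a World?}

Fix an optimal self-delimiting computer $U$, as in [3]. Programs are bit
strings, $|p|$ is the length of $p$, and $H(x)$ is the length of a
shortest program for $x$. Logarithms are binary. The \emph{weight} of a
set of programs is
\[
   w(X)=\sum_{p\in X}2^{-|p|}.
\]
We use two standard facts [3, 9]. The halting programs have total weight
at most $1$. And if $f\ge0$ can be computably approximated from below and
$\sum_x f(x)\le1$, then $H(x)\le-\log f(x)+O(1)$. The second fact is the
\emph{coding theorem}.

For each program $p$ take a propositional letter $E_p$, meaning ``$p$ is
elegant.'' A \emph{theory} $T$ is a computably enumerable set of
propositional formulas in these letters. It \emph{proves} their
tautological consequences, and it is \emph{sound} if they are all true.
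Let $H(T)$ be the least value of $H(e)$ over the indices $e$ that
enumerate $T$. We call $T$ an \emph{$N$-bit theory} if $H(T)\le N$.

This covers Peano arithmetic, set theory and similar systems. Keep just
those theorems that are Boolean combinations of elegance statements. The
filtering costs $O(1)$ bits.

A \emph{world} of $T$ is a truth assignment satisfying $T$. We identify it
with the set $D$ of programs that it declares inelegant. If $T$ is sound,
the actual truth values form a world. The words ``elegant'' and
``inelegant,'' when unqualified, refer to that actual world.

A finite set $S$ of programs is \emph{independent} over $T$ if every
subset of $S$ has the form $D\cap S$ for some world $D$. Equivalently,
every formula in the letters $E_p$, $p\in S$, that $T$ proves is a
tautology.
\[
   \mbox{Independent $=$ only tautologies are provable}
\]
For a finite set $A$ of programs, write $\sigma_T(A,m)$ for the proportion
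of its $m$-element subsets that are independent over $T$.

\section*{The Birthday Law}

Now we can say precisely what was promised.

\result{Theorem 1}{There is a constant $c$, depending only on $U$, with
the following property. Let $T$ be a sound $N$-bit theory, let
$n\ge N+c$, and let $A$ be any set of $a\ge1$ elegant programs of length
$n$. If $m=1$ or $2\le m\le a/2^{N+c}$, then
\[
   \sigma_T(A,m)\;\ge\;\exp\!\left(-\,2^{N+c}\,\frac{m(m-1)}{a}\right).
\]}

There are three things to read off.

At $m=1$ the right side is $1$. No elegant program of length $N+c$ or more
is provably elegant. This is Chaitin's theorem, with the same $O(1)$
precision.

Next, since $e^{-x}\ge1-x$, the proportion of dependent $m$-element
subsets is at most
\[
   2^{N+c}\,m^2/a .
\]
This holds for all $m\le a$, being trivial outside the stated range. So
almost every family of $o(\sqrt{a/2^N})$ programs is independent.

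Finally, the bound is positive throughout its range. So $A$ has an
independent subset with $\lfloor a/2^{N+c}\rfloor$ members. A fixed
positive fraction of the elegant programs of each length can be declared
elegant or inelegant at will!

How large is $a$? Let $A_n$ be the set of \emph{all} elegant programs of
length $n$, and put $a_n=|A_n|$. Some lengths may be empty, since an
optimal computer may accept only programs of even length. But every
$k$-bit string has complexity at most $k+2\log k+O(1)$. Hence the number
$M_n$ of elegant programs of length at most $n$ satisfies
\begin{equation}\label{count}
   M_n\ge 2^n/O(n^2).
\end{equation}
Some length $n'\le n$ therefore has $a_{n'}\ge2^n/O(n^3)$, which forces
$n'\ge n-O(\log n)$. So lengths with $a_n=2^{n-O(\log n)}$ occur with at
most logarithmic gaps. At these lengths the families in question have
about $2^{(n-N)/2}$ members.

The law also has a converse.

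\result{Theorem 2}{There are a constant $d$ and a sound theory $T_0$,
depending only on $U$, such that the following hold for every $n$.
\begin{enumerate}
\item[(i)] If $T$ proves the formulas of $T_0$ and $2^d\le m\le a_n$, then
\[
   \sigma_T(A_n,m)\le\exp(-2^{-d}m^2/a_n).
\]
\item[(ii)] If $d\le N\le n$ and $2\le m\le a_n$, there is a sound theory
$T$ with $H(T)\le N+O(\log n)$ and
\[
   \sigma_T(A_n,m)\le\exp(-2^{N-d}m^2/a_n).
\]
If also $m\ge a_n/2^{N-d}$, then $\sigma_T(A_n,m)=0$.
\end{enumerate}}

Part (i) needs some hypothesis, because the empty theory leaves everything
independent. The hypothesis is mild. Peano arithmetic with one extra true
axiom, ``all formulas of $T_0$ are true,'' satisfies it. For every fixed
sound $N$-bit theory that proves $T_0$, the two theorems give
\[
   \sigma_T(A_n,m)=e^{-\Theta(m^2/a_n)}
   \qquad\mbox{for } 2^d\le m\le a_n/2^{N+c}.
\]
The threshold is thus of order exactly $\sqrt{a_n}$. Part (ii) says that
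both appearances of $N$ in the bound and the range for $m$ are optimal up
to $O(\log n)$ bits.

The proof of Theorem 1 has a logical half and a combinatorial half. We
take the logic first.

\section*{Berry's Paradox Is Played in Rounds}

It is known that one may consistently suppose a given string to have a
short description; see the introduction of [6]. The difficulty is to
control what \emph{else} becomes compressible under that supposition. We
shall show that the side effects can be kept proportional to the
supposition.

Our tool is the ability to spoil any programs we like, provided that their
weight is small. This is a routine use of the coding theorem.

\result{Lemma 1}{Let $G_1,G_2,\ldots$ be uniformly computably enumerable
sets of halting programs with $w(G_k)\le2^{-k}$. Then for all large $k$,
no member of $G_k$ is elegant.}

\pf Put
\[
   f(x)=\sum_{k\ge1}\frac{2^k}{k(k+1)}\;
        w(\{p\in G_k: U(p)=x\}).
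\]
This function is approximable from below, and its sum is at most $1$. So
each $p\in G_k$ satisfies $H(U(p))\le|p|-k+\log(k(k+1))+O(1)$. For large
$k$ this is less than $|p|$. \done

We also need to watch elegance over time. Let $L_s$ be the set of programs
that \emph{look elegant at stage $s$}. These are the programs of length at
most $s$ that halt within $s$ steps, with an output that no shorter
program has produced within $s$ steps. Three properties matter.
\begin{enumerate}
\item[(A)] $L_s$ is finite and computable from $s$. A program that leaves
never returns.
\item[(B)] For large $s$, a given program lies in $L_s$ if and only if it
is elegant.
\item[(C)] The programs that ever leave have total weight at most $1$.
\end{enumerate}

\result{Lemma 2 (limited side effects)}{There is a constant $c_0$ with the
following property. Let $T$ be a sound $N$-bit theory and put
$B=2^{N+c_0}$. Let $Y$ be a finite set of elegant programs with
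$w(Y)\le1/B$. Then $T$ has a world $D\supseteq Y$ such that the elegant
members of $D$ have total weight at most $B\,w(Y)$.}

The idea is to take the theory at its word. Whenever it claims that
spoiling a few programs would spoil many more, we spoil the few and wait
for the many. There is only one unit of weight to be lost, so we can
afford to do this every time. Compressing strings and then waiting for a
bounded supply to be used up is a familiar tactic, found for example in
Kummer's work [10]. Here the theory's own claims drive it.

\medskip
\pf For finite sets $Y\subseteq A$ of programs and a positive integer $B$,
let $\Phi(Y,A)$ be a propositional formula expressing:
\begin{quote}
If every member of $Y$ is inelegant, then the inelegant members of $A$
have total weight greater than $B\,w(Y)$.
\end{quote}
Number the pairs $(Y,A)$ effectively.

\emph{The process.} Its inputs are $B$ and the index of a theory, which
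need not be sound. A \emph{challenge} at stage $s$ is a pair with
$Y\subseteq A\subseteq L_s$ and $w(Y)\le1/B$ such that the formulas
enumerated by stage $s$ imply $\Phi(Y,A)$. The challenges at a stage form
a finite computable set.

If no round is in progress at stage $s$ and a challenge exists, start a
round with the lowest-numbered challenge $(Y,A)$. \emph{Mark} every member
of $Y$. The round ends at the first later stage $s'$ with
\[
   w(A\setminus L_{s'})>B\,w(Y).
\]
Call $A\setminus L_{s'}$ the \emph{losses} of the round.

\emph{Little is marked.} By (A), a lost program cannot take part in a
later round. So the losses of different rounds are disjoint, and by (C)
their total weight is at most $1$. The rounds that end therefore mark
weight at most $1/B$ in all. At most one round fails to end, and it marks
weight at most $1/B$. The total is at most $2/B$.

\emph{Marked programs are spoiled.} For each halting program $t$, run the
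process on the index $U(t)$ with $B=2^{|t|+k+1}$. Let $G_k$ contain
everything marked by all these processes. Then
\[
   w(G_k)\le\sum_{t\ \mathrm{halts}}2^{-|t|-k}\le2^{-k}.
\]
By Lemma 1 we can fix $k$ so that no member of $G_k$ is elegant. Put
$c_0=k+1$.

\emph{For a sound theory, every round ends.} The lemma only becomes weaker
when $N$ increases, so assume $N=H(T)$. Consider the process belonging to
an $N$-bit program $t$ whose output is an index of $T$. It uses
$B=2^{N+c_0}$. In any round, the members of $Y$ are marked and hence
inelegant. Also $\Phi(Y,A)$ is true, by soundness. So the inelegant
members of $A$ weigh more than $B\,w(Y)$, and by (B) the round ends. Its
losses are nonempty, so the same pair is never a challenge again.

\emph{The contradiction.} Suppose the lemma fails for $Y$. Let $A$ range
over the finite sets of elegant programs containing $Y$. The formulas
$\neg\Phi(Y,A)$ become stronger as $A$ grows, and no world of $T$
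satisfies all of them. By compactness, finitely many formulas of $T$ imply
$\Phi(Y,A)$ for one such $A$.

This pair is a challenge at all large stages. Every round ends, and each
of the finitely many lower-numbered pairs is used at most once. So the
process eventually starts a round with $(Y,A)$. But every member of $A$ is
elegant, so none ever leaves, and this round cannot end. \done

\section*{Pajor's Lemma Turns Most Patterns into All Patterns}

Lemma 2 lets us realize one pattern on a random set of programs. Spoil the
required members, and the side effects will probably miss the others.

Independence, however, demands all $2^m$ patterns. Adding up $2^m$ failure
probabilities would confine us to $m=O(n)$. We avoid that sum by using
Pajor's form of the Sauer--Shelah lemma [11].

A family $\F$ of sets \emph{shatters} $S$ if every subset of $S$ has the
form $D\cap S$ with $D\in\F$. Thus a set is independent over $T$ exactly
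when the worlds of $T$ shatter it.

\result{Lemma 3 (Pajor)}{A family $\F$ of subsets of a finite set $X$
shatters at least $|\F|$ subsets of $X$.}

\pf Use induction on $|X|$, the empty case being clear. Choose $x\in X$.
Let $\F_0$ consist of the members that omit $x$, and let $\F_1$ consist of
the other members with $x$ deleted. If either family shatters
$S\subseteq X\setminus\{x\}$, then $\F$ shatters $S$. If both do, then
$\F$ also shatters $S\cup\{x\}$. So $\F$ shatters at least
$|\F_0|+|\F_1|$ sets. \done

Read this as a statement about a uniformly random subset $Y$ of $X$:
\begin{equation}\label{pajor}
   \Pr[\,Y\mbox{ is shattered by }\F\,]\;\ge\;\Pr[\,Y\in\F\,].
\end{equation}
The left side concerns all the patterns on $Y$, and the right side just
one pattern on $X$. We apply this to a larger random sample, split at
random, in the spirit of the double sampling of Vapnik and
Chervonenkis~[12].

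\result{Lemma 4}{Let $A$ have $a$ elements, let $B\ge1$, and let
$1\le m\le a/(32B)$. Let $\F$ be a family of subsets of $A$. Suppose that
each $Y\subseteq A$ with $|Y|\le4m$ is contained in some $D(Y)\in\F$ with
$|D(Y)|\le B|Y|$. Then the proportion $\sigma$ of $m$-element subsets of
$A$ that $\F$ shatters is at least $\exp(-32Bm^2/a)$.}

\pf Put $r=4m$. Choose a uniformly random $r$-element set $X\subseteq A$,
and then a uniformly random subset $Y$ of $X$. Apply (\ref{pajor}) to the
family $\{D\cap X:D\in\F\}$ and average over $X$. If $X\setminus Y$ misses
$D(Y)$, then $Y=D(Y)\cap X$. Hence
\[
   \Pr[\,Y\mbox{ is shattered}\,]\ge\Pr[\,(X\setminus Y)\cap D(Y)=\emptyset\,].
\]

We first bound the right side. Given $Y$, with $|Y|=k$, the set
$X\setminus Y$ is a uniformly random $(r-k)$-element subset of
$A\setminus Y$. Draw its members one at a time. Each draw has at least
$a/2$ candidates, and at most $Bk$ of them lie in $D(Y)$. Now
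$2Bk/a\le1/4$, and $1-x\ge e^{-2x}$ for $0\le x\le1/2$. So all the draws
miss $D(Y)$ with probability at least
\[
   \left(1-\frac{2Bk}{a}\right)^{r-k}
   \ge\exp\!\left(-\frac{4Bk(r-k)}{a}\right)
   \ge\exp\!\left(-\frac{16Bm^2}{a}\right).
\]
Call this last number $y$. The hypothesis on $m$ gives $y\ge e^{-m/2}$.

Now for the left side. Given its size, $Y$ is a uniformly random subset of
$A$ of that size. Subsets of shattered sets are shattered. So if that size
is at least $m$, then $Y$ is shattered with probability at most $\sigma$.
Writing $\theta=\Pr[\,|Y|<m\,]$, we obtain
\[
   \theta+(1-\theta)\sigma\ge y .
\]
Hoeffding's inequality [13] says that $r$ fair coin tosses give at most
$r/2-u$ heads with probability at most $e^{-2u^2/r}$. With $u=m+1$,
\[
   \theta\le e^{-(m+1)^2/(2m)}\le e^{-m/2-1}\le y/2 .
\]
Therefore
\[
   (y-\theta)-(1-\theta)y^2=(1-y)\bigl(y-\theta(1+y)\bigr)\ge0,
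\]
and so $\sigma\ge(y-\theta)/(1-\theta)\ge y^2$. \done

\noindent\textit{Proof of Theorem 1.} Put $c=c_0+6$ and $B=2^{N+c_0}$.

Let $m=1$ and $p\in A$. Then $w(\{p\})=2^{-n}\le1/B$. Lemma 2 gives a
world in which $p$ is inelegant, and in the actual world it is elegant. So
$\{p\}$ is independent.

Now let $2\le m\le a/(64B)$, and let $\F$ consist of the sets $D\cap A$
for the worlds $D$ of $T$. If $Y\subseteq A$ and $|Y|\le4m$, then
$|Y|\le a/B\le2^n/B$, so $w(Y)\le1/B$. All members of $A$ are elegant and
have the same weight. So Lemma 2 gives a member of $\F$ that contains $Y$
and has at most $B|Y|$ elements. By Lemma 4 and $m^2\le2m(m-1)$,
\[
   \sigma_T(A,m)\ge e^{-32Bm^2/a}\ge e^{-64Bm(m-1)/a}.
\]
Since $64B=2^{N+c}$, we are finished. \done

\section*{A Queue Shows That the Law Is Sharp}

For the converse we must manufacture true relations among elegance
statements. We line the programs up. Each time a few of them have been
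found inelegant, we spoil the one at the front. Then the failure of
\emph{any} large group implies the failure of those near the front.

Let $Q_n(s)$ list the $n$-bit members of $L_s$ in order of arrival, with
ties broken lexicographically. Let $x_n(s)$ count the $n$-bit programs
that have left by stage $s$, and let $x_n$ be its final value. For large
$s$ we have $x_n(s)=x_n$, and $Q_n(s)$ is a fixed ordering of $A_n$. Below,
``the first $i$ members'' of a list means all of them if there are fewer
than $i$.

\result{Lemma 5}{There is a constant $\kappa=2^k$ such that, for all $n$,
$s$ and $i$, if $x_n\ge x_n(s)+\kappa i$, then the first $i$ members of
$Q_n(s)$ are inelegant.}

\pf For each $k$ run the following process. At stage $s$, for each
$n\le s$, repeatedly mark the first unmarked member of $Q_n(s)$. Stop when
none is left, or when the total number of $n$-bit programs marked so far
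is $\lfloor x_n(s)/2^k\rfloor$. By (C), the marked programs have weight at
most $\sum_n2^{-n}x_n/2^k\le2^{-k}$. By Lemma 1, fix $k$ so that they are
all inelegant, and put $\kappa=2^k$.

Suppose that $x_n\ge x_n(s)+\kappa i$ and that $q$, one of the first $i$
members of $Q_n(s)$, is elegant. Then $q$ is never marked and never
leaves. So at the end of every stage $t\ge s$, exactly
$\lfloor x_n(t)/\kappa\rfloor$ programs of length $n$ have been marked.
Thus at least $i$ of them are marked after stage $s$, and each of these
stands ahead of $q$. But newcomers join behind $q$, so there are at most
$i-1$ such programs. \done

\noindent\textit{Proof of Theorem 2.} Put $d=k+3$, so that $2^d=8\kappa$.
Both theories consist of formulas
\[
   \Psi(Y,q):\qquad\Bigl(\bigwedge_{p\in Y}\neg E_p\Bigr)\rightarrow\neg E_q .
\]
If $q\notin Y$, this is not a tautology. We shall also use a simple count.
For $i\le a_n$, the proportion of $m$-element subsets of $A_n$ that avoid
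$i$ given members is at most
\begin{equation}\label{avoid}
   (1-i/a_n)^m\le e^{-im/a_n}.
\end{equation}

(i) Put $\Psi(Y,q)$ into $T_0$ whenever, for some $n$, $s$ and $i\ge1$,
the set $Y$ consists of at least $\kappa i$ members of $Q_n(s)$ and $q$ is
among the first $i$ members. These formulas are true. For if all members
of $Y$ are inelegant, they all leave after stage $s$. Then
$x_n\ge x_n(s)+\kappa i$, and Lemma 5 applies.

Let $m\ge2^d$ and put $i=\lfloor(m-1)/\kappa\rfloor$. Then
$i\ge m/(2\kappa)\ge2^{-d}m$. Suppose an $m$-element set $S\subseteq A_n$
contains a program $q$ among the first $i$ in the final ordering. Taking
$s$ large, we see that $T_0$ contains $\Psi(S\setminus\{q\},q)$. So $S$ is
dependent. Independent sets must therefore avoid the first $i$ programs,
and (\ref{avoid}) gives the bound.

(ii) We spend $N$ bits on digits from the middle of the number $x_n$. (Using
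the digits of such a count as axioms is the idea behind Chaitin's halting
probability [3].) Let $j$ be the largest power of two with $j\le m-1$, so
that $j\ge m/2$. Put
\[
   R=\lfloor x_n/j\rfloor \bmod 2^N,\qquad
   i=\lfloor(2^N-1)j/\kappa\rfloor .
\]
Put $\Psi(Y,q)$ into $T$ whenever there is a stage $s$ such that
\begin{itemize}
\item $\lfloor x_n(s)/j\rfloor\equiv R\pmod{2^N}$,
\item $Y$ consists of at least $j$ members of $Q_n(s)$, and
\item $q$ is among the first $i$ members of $Q_n(s)$.
\end{itemize}
To enumerate $T$ we need only $n$, $N$, $\log j$ and the $N$ bits of $R$.
So $H(T)\le N+O(\log n)$.

To see that $T$ is sound, suppose all members of such a $Y$ are inelegant.
Then $x_n\ge x_n(s)+j$, so
$\lfloor x_n/j\rfloor>\lfloor x_n(s)/j\rfloor$. These two integers are
congruent modulo $2^N$, so they differ by at least $2^N$. Hence
\[
   x_n-x_n(s)>(2^N-1)j\ge\kappa i,
\]
and Lemma 5 shows that $q$ is inelegant.

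The congruence holds at all large stages, and $m-1\ge j$. So, as in (i),
an independent $m$-element subset of $A_n$ must avoid the first $i$
programs of the final ordering. Since $2^N\ge8\kappa$,
\[
   i\ge 2^{N-2}j/\kappa\ge2^{N-d}m .
\]
If $i\ge a_n$, there is no such subset. In particular this happens when
$m\ge a_n/2^{N-d}$. Otherwise (\ref{avoid}) gives the bound. \done

\section*{What If the Programs Have Different Lengths?}

Lemma 2 does not require equal lengths, so we can also sample from an
arbitrary distribution.

\result{Theorem 3}{Let $T$ be a sound $N$-bit theory and let $\mu$ be a
probability distribution on the elegant programs. Put
\[
   \alpha=\sum_p\mu(p)2^{-|p|},\qquad
   \lambda=\sup_p\mu(p)2^{|p|},
\]
and assume $\lambda$ is finite. Draw $m$ programs independently from
$\mu$. Except with probability at most $2^{N+c}\lambda\alpha m^2$, they are
distinct and form a set that is independent over $T$.}

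\pf Let $\delta$ be the probability of failure, and put $B=2^{N+c_0}$.
Make $r=2m-1$ draws $p_1,\ldots,p_r$, and choose a uniformly random
$I\subseteq\{1,\ldots,r\}$. Let $\F$ consist of the sets $\{i:p_i\in D\}$
for the worlds $D$ of $T$. A set of indices is shattered by $\F$ exactly
when its programs are distinct and independent. Since $|I|\ge m$ with
probability $1/2$, inequality (\ref{pajor}) gives
\[
   \delta/2\le\Pr[\,I\mbox{ is not shattered}\,]\le\Pr[\,I\notin\F\,].
\]

Condition on $I$ and on the draws indexed by $I$, and let $Y$ be the set
of those draws. If $w(Y)\le1/B$, take the world $D$ from Lemma 2. It has
$\mu(D)\le\lambda Bw(Y)$, and $I\in\F$ unless one of the other draws lands
in $D$. So the conditional probability that $I\notin\F$ is at most
$r\lambda Bw(Y)$. This bound is trivially true if $w(Y)>1/B$, because
$1=\sum_p\mu(p)\le\lambda$.

The expected value of $w(Y)$ is at most $r\alpha/2$. Hence
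$\delta\le r^2\lambda\alpha B\le4\lambda\alpha Bm^2$. \done

Two cases are natural. First, generate programs by tossing a coin, and
condition on landing in any chosen nonempty set of elegant programs. Then
$\lambda\alpha=\sum_p\mu(p)^2$, which is the chance that two draws
coincide. So a provable relation is at most $2^{N+c}m^2$ times as likely
as such a coincidence.

Second, draw uniformly from all elegant programs of length at most $n$.
Then $\lambda\le2^n/M_n$ and $\alpha\le1/M_n$. By (\ref{count}), the
failure probability is
\[
   O(n^4\,m^2\,2^{N-n}),
\]
and this holds for every large $n$.

\section*{Back to Random Axioms}

The result of [6] concerns plain complexity, so let us meet it there. Let
$V$ be an optimal computer whose programs need not be self-delimiting, and
let $C(x)$ be the corresponding complexity. Theories may now also have
letters for the statements ``$C(x)\ge\ell$'' and for elegance on $V$.
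Their size is still measured by $H$. The constants $c$ and $d$ may now
depend on $V$ as well.

\result{Theorem 4}{Theorems 1 and 2 also hold for elegance on $V$.
Moreover, let $T$ be a sound $N$-bit theory, let $\ell\ge N+c$, and let
$A$ be a set of $a\ge1$ strings with $C(x)\ge\ell$. Suppose that $m=1$ or
$2\le m\le\min(a,2^\ell)/2^{N+c}$. Then the statements
``$C(x)\ge\ell$,'' $x\in S$, are jointly independent over $T$ for a
proportion at least $\exp(-2^{N+c}m(m-1)/a)$ of the $m$-element sets
$S\subseteq A$.}

\pf Lemma 1 is replaced by the following fact. If $G_{k,\ell}$ are
uniformly computably enumerable sets of strings with
$|G_{k,\ell}|\le2^{\ell-k}$, then for all large $k$ and every $\ell$, each
$x\in G_{k,\ell}$ has $C(x)<\ell$. Indeed, the set is empty if $\ell<k$.
Otherwise describe $x$ by a self-delimiting code for $k$, followed by the
position of $x$ in the enumeration, written in exactly $\ell-k$ bits. The
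length of the description reveals $\ell$. Thus $C(x)\le\ell-k+O(\log k)$.

For the statements ``$C(x)\ge\ell$,'' run the process of Lemma 2
separately for each $\ell$. Give every string weight $2^{-\ell}$, and read
``$C(x)\ge\ell$'' for ``elegant.'' Let $L_s$ consist of the strings of
length at most $s$ that no program shorter than $\ell$ has produced within
$s$ steps. Properties (A) and (B) are clear. Property (C) holds because
fewer than $2^\ell$ strings ever leave. For parameter $k$, all the
processes together mark weight at most $2^{-k}$, that is, at most
$2^{\ell-k}$ strings. The fact above spoils them, and the rest of the
proof of Lemma 2 is unchanged. The proof of Theorem 1 then applies, since
$4m\le2^\ell/B$ when $m\ge2$, and $2^{-\ell}\le1/B$.

For elegance on $V$, run the processes of Lemmas 2 and 5 separately for
each $n$, keeping only the $n$-bit programs in $L_s$. There are only $2^n$
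of these, so (C) holds. For parameter $k$, each construction marks at most
$2^{n-k}$ of them. Apply the fact above to their outputs, with $\ell=n$.
The marked programs are then inelegant, which is all that the proofs of
Theorems 1 and 2 needed from Lemma 1. \done

\result{Corollary}{Let $T$ be a sound $N$-bit theory, let $0\le g\le n$,
and choose $n$-bit strings $x_1,\ldots,x_m$ uniformly and independently.
The $m$ statements ``$C(x_i)\ge n-g$'' are all true and jointly
independent over $T$, except with probability at most
\[
   m\,2^{-g}+m\,2^{N+c+2+g-n}.
\]}

\pf Assume the bound is less than $1$, and put $\ell=n-g$. Then $m<2^g$,
so $g\ge1$. Also $m\le2^\ell/2^{N+c}$, so $\ell\ge N+c$. The set $A$ of
$n$-bit strings with $C(x)\ge\ell$ has at least $2^{n-1}\ge2^\ell$
members.

Some $x_i$ falls outside $A$ with probability at most $m2^{-g}$. Two of
them coincide with probability at most $m^22^{-n}$. If neither happens,
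they form a uniformly random $m$-element subset of $A$. By Theorem 4 it is
dependent with probability at most $2^{N+c+1}m^22^{-n}$. Add these bounds
and use $m^22^{-n}\le m2^{g-n}$. \done

For fixed $m$ and $g$ and large $n$, this recovers the theorem of [6],
with failure probability at most $2m2^{-g}$. But $m$ is now free to grow.
With $g=\lfloor n/2\rfloor$, any $o(2^{n/2})$ random axioms are jointly
independent over Peano arithmetic with probability tending to $1$.

\section*{What Is Left to Do?}

Chaitin's theorem says that a theory cannot answer the question of
elegance for a long program. We now know that it cannot even connect the
answers for a typical family, until that family is large enough for
birthday coincidences to appear. Beyond that size, a fixed modest theory
can.

Some questions remain. In Theorem 2(ii) the theory is built for one length
and one sample size, and naming them costs $O(\log n)$ bits. Can that cost
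be removed? Does a single fixed theory ever gain the factor $2^N$ in the
exponent at arbitrarily large lengths? Our proofs also use the optimality
of the computer. They do not cover a language such as LISP with size
measured in characters, and it would be good to know the law there.

Finally, the relations that make the bound sharp come from a queue built
for the purpose. Does an ordinary mathematical argument ever connect the
elegance of so many programs?

\section*{Further Reading}

\begin{enumerate}
\item G. J. Chaitin, A century of controversy over the foundations of
mathematics, arXiv:chao-dyn/9909001, 1999.

\item G. J. Chaitin, Information-theoretic limitations of formal systems,
\emph{Journal of the ACM} 21 (1974), 403--424.

\item G. J. Chaitin, A theory of program size formally identical to
information theory, \emph{Journal of the ACM} 22 (1975), 329--340.

\item A. Mostowski, A generalization of the incompleteness theorem,
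\emph{Fundamenta Mathematicae} 49 (1961), 205--232.

\item S. A. Kripke, ``Flexible'' predicates of formal number theory,
\emph{Proceedings of the AMS} 13 (1962), 647--650.

\item L. Bienvenu, A. Romashchenko, A. Shen, A. Taveneaux and
S. Vermeeren, The axiomatic power of Kolmogorov complexity, \emph{Annals
of Pure and Applied Logic} 165 (2014), 1380--1402; arXiv:1301.3392.

\item J. Teutsch and M. Zimand, On approximate decidability of minimal
programs, arXiv:1409.0496, 2014.

\item S. Epstein, Extending Chaitin's incompleteness theorem,
arXiv:2001.10919.

\item A. Shen, V. A. Uspensky and N. Vereshchagin, \emph{Kolmogorov
Complexity and Algorithmic Randomness}, American Mathematical Society,
2017.

\item M. Kummer, On the complexity of random strings, \emph{STACS 96},
Lecture Notes in Computer Science 1046, Springer, 1996, 25--36.

\item A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach},
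Hermann, 1985.

\item V. N. Vapnik and A. Ya. Chervonenkis, On the uniform convergence of
relative frequencies of events to their probabilities, \emph{Theory of
Probability and Its Applications} 16 (1971), 264--280.

\item W. Hoeffding, Probability inequalities for sums of bounded random
variables, \emph{Journal of the American Statistical Association} 58
(1963), 13--30.
\end{enumerate}

\end{document}
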